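\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Thin-lens law for collision-induced breathing of solitons in strongly dipolar Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive, with proofs, the breathing that follows a collision of bright solitons in the one-dimensional dipolar Gross-Pitaevskii model at large coupling $g_dN$.
The cusp of the dipolar kernel makes each soliton act on the other as a thin converging lens.
We obtain the leading-order amplitude of every breathing mode and the energy gained by each soliton, for any fixed ratio of atom numbers, any phase difference, and all initial velocities from zero to order $(g_dN)^{2/3}$.
The energy gain is strictly positive, and the breathing frequencies scale as the $2/3$ power of the soliton's own atom number.
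The effects of the phase difference, including atom transfer, are of lower order.
For solitons that already breathe, we derive a law that decides whether a collision strengthens or weakens the breathing.
\end{abstract}

\maketitle

\section{Introduction}

In a cigar-shaped Bose-Einstein condensate (BEC) of magnetic atoms, the dipole-dipole interaction reduces to a nonlocal kernel with a cusp at the origin and an inverse-cubic tail \cite{Sinha,Deuretzbacher}.
This kernel supports bright solitons, and simulations show that they can bind, merge, or split when they collide \cite{Cuevas,Edmonds,Li}.
Collisions also excite shape oscillations of two-dimensional dipolar solitons \cite{Eichler}.

Gao \emph{et al.} \cite{Gao} simulated the one-dimensional case with a strong, purely dipolar interaction.
They found that both solitons breathe after a collision, that the two frequencies differ when the atom numbers do, and that a second collision raises or lowers the amplitude according to its timing.
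To our knowledge, no formulas for these effects have been derived.
The closest rigorous result is that of Abou Salem, Fr\"ohlich, and Sigal \cite{AFS}.
They proved that fast nonlinear Schr\"odinger solitons keep their shape up to a small error, but did not compute this error, which is what contains the breathing.
Upper bounds on the error are also known for slow collisions with local nonlinearities \cite{Moutinho}, and lower bounds for the quartic Korteweg-de Vries equation \cite{MM}.

In this paper, we compute the breathing in the limit of strong dipolar interaction and prove that the remainder is of lower order.
The initial velocity need not be large, because the attraction itself makes the collision fast.
We first treat unexcited solitons and then solitons that already breathe.
The mechanism has a classical counterpart in the compressive shock on a star cluster that crosses the galactic disk \cite{OSC}, together with the adiabatic suppression of slow tides \cite{Spitzer}.
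The proof uses the energy method of Weinstein \cite{Weinstein} and the point-particle picture of Hartree solitons \cite{FTY}.
Its main difficulty is that the flight can last an unbounded number of breathing periods.

\section{Model of the strongly dipolar BECs}

We use the model of Ref.~\cite{Gao} without contact interaction, as in the simulations reported there:
\begin{equation}\label{model}
i\psi_t+\tfrac12\psi_{xx}+g_d(R*|\psi|^2)\psi=0,\qquad g_d>0 .
\end{equation}
With $\kappa=4/\sqrt\pi$, the kernel is
\[
R(x)=(1+2x^2)e^{x^2}{\rm erfc}|x|-\frac{2|x|}{\sqrt\pi}=\kappa\int_0^\infty s^2e^{-s^2-2s|x|}\,ds .
\]
Thus $R(0)=1$ and $R'(0^+)=-\kappa$.
The function $h(x)=R''(|x|)/\kappa$ is even, positive, bounded and Lipschitz, and $\int_0^\infty h=1$.

Let the solitons have atom numbers $N_j=m_jN$, $j=A,B$, with $m_j>0$ fixed.
Our small parameter is the soliton width
\[
\delta=(\kappa g_dN)^{-1/3}.
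\]
We measure $x$, $t$ and $\psi$ in units of $\delta$, $\delta^2$ and $(N/\delta)^{1/2}$, and remove a uniform phase rotation. This gives
\begin{equation}\label{scaled}
i\psi_t=-\tfrac12\psi_{xx}+(U*|\psi|^2)\psi,\qquad U(x)=\frac{1-R(\delta x)}{\kappa\delta}=|x|+Z(x),
\end{equation}
where $0\le U\le|x|$, $Z''=-\delta h(\delta x)$, $|Z'|\le1$ and $|Z|\lesssim\delta x^2$.
Here $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of $\delta$.
We write $\|\cdot\|$ for the $L^2$ norm, $\br{x}=(1+x^2)^{1/2}$, and
\[
\|f\|_X^2=\|f'\|^2+\|\br{x}^{1/2}f\|^2,\qquad \|f\|_Y^2=\|f''\|^2+\|\br{x}f\|^2 .
\]
The space $X$ embeds compactly in $L^2\cap L^\infty$.
Since $U$ is bounded and $U''$ is a finite measure, Eq.~(\ref{scaled}) is globally well posed in $Y$.

The energy is
\[
E_\delta[u]=\tfrac12\|u'\|^2+\tfrac12\int(U*|u|^2)|u|^2 .
\]
The bright soliton $Q_\delta$ is a positive even minimizer of $E_\delta$ at $\|u\|^2=m$, with chemical potential $\mu_\delta$.
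It exists by the rearrangement argument of Ref.~\cite{Lieb}.
Replacing $U$ by $|x|$ defines the Schr\"odinger-Newton energy $E_0$.
Its minimizer is unique up to translation and phase, and can be taken to be a positive even function $Q$ \cite{CS}.
(Uniqueness is visible in the variable $s=\int_{-\infty}^x\rho$, where $\rho=Q^2$, because $E_0=\int_0^m[\rho_s^2/8+s(m-s)/\rho]\,ds$ is strictly convex in $\rho$.)
We have $HQ=0$, where $\mu$ is the chemical potential and
\[
H=-\tfrac12\partial_x^2+|x|*Q^2-\mu,\qquad L_+p=Hp+2Q\,\big(|x|*(Qp)\big).
\]
The potential in $H$ grows linearly.
Hence $Q$ and its derivatives decay faster than any exponential, $H$ and $L_+$ have discrete spectra, and $\|f\|_Y\asymp\|Hf\|+\|f\|$.
The dependence on $m$ is $Q(x)=m^{2/3}Q_{m=1}(m^{1/3}x)$.

We need two auxiliary facts. The first adapts Lenzmann's nondegeneracy argument \cite{Lenzmann} to one dimension.

\medskip\noindent\textbf{Lemma 1.}
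\emph{The quadratic forms of $H$ on $\{Q\}^\perp$ and of $L_+$ on $\{Q,xQ\}^\perp$ are equivalent to $\|\cdot\|_X^2$.
Let $\|u\|^2=m$ and $\int x|u|^2=0$, and write $u=e^{i\theta}(Q+f)$ with $\theta=\arg\br{Q,u}$.
If $\|f\|_X$ is small, then $E_0[u]-E_0[Q]\asymp\|f\|_X^2$.}

\medskip\noindent\emph{Proof.}
The claim for $H$ holds because $Q$ is its ground state.
By minimality, $L_+\ge0$ on $\{Q\}^\perp$.
It therefore suffices to exclude a nonzero $p\perp Q,xQ$ with $\br{p,L_+p}=0$, and we may take $p$ real and either odd or even.

For odd $p$,
\[
\br{p,L_+p}=\br{p,Hp}-8\iint_{x,y>0}\min(x,y)\,(Qp)(x)\,(Qp)(y)\,dx\,dy .
\]
If $p$ changed sign on $x>0$, the form would be negative on ${\rm sgn}(x)|p|$.
So $p$ has one sign there, and $p\perp xQ$ gives $p=0$.

For even $p$, the function $L_+p$ is a multiple of $Q$, and hence so is
\[
\mathcal Lp:=Hp+4Q\int_0^x(x-y)(Qp)(y)\,dy .
\]
Differentiating $HQ=0$ in $m$ shows that the same holds for $\Lambda=2Q+xQ'$.
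Now suppose that $g\in Y$ is real and even with $\mathcal Lg=0$, that is,
\[
\big(Q^2(g/Q)'\big)'=8Q^2\int_0^x(x-y)(Qg)(y)\,dy .
\]
If $g(0)>0$, then $g$ stays positive and $Qg'-Q'g$ increases from zero on $x>0$, although it must vanish at infinity.
The case $g(0)<0$ is the same.
So $g(0)=0$, and $g=0$ by uniqueness for Volterra equations.
It follows that $p$ is a multiple of $\Lambda$.
Since $\br{\Lambda,Q}=3m/2$, we get $p=0$.

Finally, let $f=p+iq$.
Then $q\perp Q$, both $\br{p,Q}$ and $\br{p,xQ}$ are $O(\|f\|_X^2)$, and
$E_0[u]-E_0[Q]=\br{p,L_+p}+\br{q,Hq}+O(\|f\|_X^3)$. \hfill$\square$

\medskip\noindent\textbf{Lemma 2.}
\emph{For small $\delta$, $\|Q_\delta-Q\|_Y+|\mu_\delta-\mu|\lesssim\delta$.}

\medskip\noindent\emph{Proof.}
The inequalities $E_\delta[Q_\delta]\le E_\delta[Q]\le E_0[Q]$ bound $\|Q_\delta'\|$ and $\mu_\delta$.
By evenness, $U*Q_\delta^2\ge mU/2$, which exceeds $\mu_\delta+1/2$ outside a fixed interval.
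The maximum principle gives $Q_\delta\lesssim e^{-|x|}$.
Hence $E_0[Q_\delta]\le E_0[Q]+O(\delta)$, and $Q_\delta\to Q$ in $X$ by compactness and uniqueness.
Lemma 1 now yields
\[
\|Q_\delta-Q\|_X^2\lesssim E_0[Q_\delta]-E_0[Q]\le\tfrac12\int\big[(Z*Q^2)Q^2-(Z*Q_\delta^2)Q_\delta^2\big]\lesssim\delta\|Q_\delta-Q\| .
\]
This bounds $\|Q_\delta-Q\|_X$, and then $|\mu_\delta-\mu|$, by $O(\delta)$.
The bound in $Y$ follows from
$H(Q_\delta-Q)=(|x|*Q^2-U*Q_\delta^2+\mu_\delta-\mu)Q_\delta$. \hfill$\square$

\medskip
By Lemma 1, the forms of $L_+$ and $H^{-1}$ can be diagonalized together on the even functions orthogonal to $Q$.
This gives a complete set of breathing (even Bogoliubov) modes $p_n$ with frequencies $\Omega_n>0$:
\begin{equation}\label{modes}
HL_+p_n=\Omega_n^2p_n,\qquad \br{p_n,H^{-1}p_k}=\delta_{nk},\qquad b_n:=\br{p_n,x^2Q}.
\end{equation}
Parseval's identity gives the sum rule
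\begin{equation}\label{sum}
\sum_nb_n^2=\br{x^2Q,H(x^2Q)}=2I_0,\qquad I_0=\int x^2Q^2 .
\end{equation}

\section{Breathing dynamics produced by one collision}

Let $x_0>0$, $v\ge0$ and $\varphi$ be the initial offset, velocity and phase difference in the units of Eq.~(\ref{model}).
In the scaled variables, with $L=2x_0/\delta$, the initial condition is
\begin{equation}\label{ini}
\psi(x,0)=u_A^0(x+L/2)e^{i\delta vx}+u_B^0(x-L/2)e^{-i\delta vx+i\varphi}.
\end{equation}
Reference \cite{Gao} starts from the unexcited profiles $u_j^0=Q_{\delta,j}$.
We fix $x_0$ and an arbitrary constant $M$, and allow $0\le v\le M\delta^{-2}$.
All error terms refer to $\delta\to0$ and are uniform in $v$ and $\varphi$.

For point particles, the separation would obey $\ddot d_0=-(m_A+m_B)U'(d_0)$ with $d_0(0)=-L$ and $\dot d_0(0)=2\delta v$.
It passes through zero with speed
\begin{equation}\label{speed}
c=\sqrt{4\delta^2v^2+2(m_A+m_B)U(L)}
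\end{equation}
and first reaches $+L$ at a time that we call $T$.
Since $U(L)\asymp1/\delta$ and $|U'|\asymp1$ along this orbit, $\eps=1/c$ satisfies
\[
\delta\lesssim\eps\lesssim\delta^{1/2},\qquad T\asymp\eps/\delta .
\]

To follow each soliton through the overlap, we write $\psi=\psi_A+\psi_B$.
Here $\psi_j$ solves the \emph{linear} Schr\"odinger equation with the exact potential $U*|\psi|^2$, starting from the corresponding term of Eq.~(\ref{ini}).
This splitting involves no approximation, and $\|\psi_j\|^2=m_j$ at all times.
Let $x_j(t)$ be the center of mass of $\psi_j$, and let $d=x_A-x_B$.
The comoving profile $u_j$ is defined, up to a time-dependent phase, by
\[
\psi_j(x,t)=e^{i\dot x_jx+i\vartheta_j(t)}u_j(x-x_j,t).
\]
From now on, quantities without a label refer to Soliton A. The statements for Soliton B follow by symmetry.
We set $\ell=|\ln\delta|$, and we define the excitation energy and the second moment by
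\[
\cE(t)=E_\delta[u]-E_\delta[Q_\delta],\qquad I(t)=\int x^2|u|^2 .
\]

\medskip\noindent\textbf{Theorem 1.}
\emph{Let $u_j^0=Q_{\delta,j}$. For small $\delta$, the separation $d$ has exactly one zero $t_c$ in $[0,T]$, and $d=\pm\ell$ at times $t_\pm$ with $t_+-t_-=O(\ell/c)$. Moreover, the following hold.}

\emph{(a) The crossing acts as a thin lens. Up to a constant phase,}
\begin{equation}\label{lens}
u(x,t_+)=e^{-im_Bx^2/c}\,u(x,t_-)+o(1/c)\quad\text{in }L^2 .
\end{equation}

\emph{(b) With $\gamma=\delta c$, the final excitation energy is}
\begin{equation}\label{energy}
\cE(T)=\frac{m_B^2}{c^2}\Big[\sum_nb_n^2\,F(\Omega_n/\gamma)^2+o(1)\Big],\qquad F(k)=1-\int_0^{2x_0}h(r)\cos(kr)\,dr .
\end{equation}

\emph{(c) For $t=t_c+s\in[t_+,T]$ with $s\le M$, uniformly in $x$,}
\begin{equation}\label{density}
|u|^2=Q_\delta^2-\frac{2m_B}{c}\,Q\sum_n\frac{b_np_n}{\Omega_n}\Big[\sin(\Omega_ns)-\frac12\int_{-2x_0}^{\gamma s}h(r)\sin\big(\Omega_n(s-r/\gamma)\big)dr\Big]+o(1/c).
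\end{equation}

\emph{(d) At time $T$, $\psi-\psi_A=O(\delta^{1/2}/c)$ in $L^2$ on the half-line $x>(x_A+x_B)/2$. The atom number on this half-line is $m_A+O(\delta^{1/2}/c)$.}

\medskip
Since $h>0$, we have $F\ge\int_{2x_0}^\infty h>0$.
By Eq.~(\ref{sum}), every collision in our range is therefore inelastic, with $\cE(T)\asymp c^{-2}$.
None of the leading terms contains $\varphi$.

The formulas simplify when $v=o(\delta^{-2})$, which includes every fixed $v$.
Then $\gamma\to0$, the oscillatory integrals tend to zero, and
\begin{equation}\label{simple}
\cE(T)\simeq\cE_1:=\frac{2m_B^2I_0}{c^2},\qquad |u|^2-Q_\delta^2\simeq-\frac{2m_B}{c}\,Q\sum_n\frac{b_np_n}{\Omega_n}\sin(\Omega_ns).
\end{equation}
In the units of Eq.~(\ref{model}), the lens acting on Soliton A is
\[
\exp\Big(-\frac{i\kappa g_dN_Bx^2}{v_c}\Big),\qquad v_c^2=4v^2+2g_d(N_A+N_B)[1-R(2x_0)].
\]
The breathing frequencies are $\Omega_n^{(1)}(\kappa g_dN_A)^{2/3}$, where the pure numbers $\Omega_n^{(1)}$ are given by Eq.~(\ref{modes}) at $m=1$.
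Thus the frequencies of the two solitons are in the ratio $(N_A/N_B)^{2/3}$, whatever the phase difference.
At fixed $v$ and $N$, the density oscillation grows as $g_d^{1/6}$ and its frequencies as $g_d^{2/3}$.
These laws quantify the trends reported in Ref.~\cite{Gao}.

We prove the theorem in six steps.
Steps 1--5 use only that the initial profiles are \emph{admissible}, which means that they have atom number $m_j$, zero center of mass, zero momentum, and
\begin{equation}\label{adm}
\|u_j^0-Q_{\delta,j}\|_X\le M\eps,\qquad \|u_j^0-Q_{\delta,j}\|_Y\le M\eps^{1/2}.
\end{equation}
Write $u_j=e^{i\theta_j}(Q_j+f_j)$ as in Lemma 1, and set $\eta=\sum_j\|f_j\|_X$ and $\zeta=\sum_j\|f_j\|_Y$.
By Lemma 2, $\eta(0)\lesssim\eps$ and $\zeta(0)\lesssim\eps^{1/2}$.
We begin on the maximal interval $[0,T_*]\subset[0,T]$ on which $\eta\le\eps^{3/4}$.

\medskip\noindent\emph{Step 1: Motion of the centers.}
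The self-force vanishes, and the interference term obeys $\|\psi_A\psi_B\|_{L^1}\lesssim\eta+e^{-|d|}$.
Ehrenfest's theorem therefore gives
\[
\ddot d=-(m_A+m_B)U'(d)+O(\eta+\delta+e^{-|d|}).
\]
Use $\delta d$ as the position and $\delta ct$ as the time.
In these variables the flight has bounded duration, and the force is bounded and Lipschitz on each side of the origin.
The error is bounded and tends to zero uniformly away from the origin.
The reference orbit crosses the origin once, with unit speed.
During a short interval around this crossing, positions and velocities change by at most a constant times its length.
Applying Gronwall's inequality before and after that interval, and then shrinking it, we find
\[
\delta|d-d_0|+\eps|\dot d-\dot d_0|=o(1).
\]
In particular, $|d|\lesssim1/\delta$ and $|\dot d|\lesssim c$.
The times with $|d|\le L/2$ form one interval, on which $\dot d\asymp c$.
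In the crossing window $|d|\le\ell$ we have $\dot d=c(1+o(1))$.
With $\omega=\br{d}^{-1/2}$ and $\beta=\delta+e^{-|d|}$, it follows that
\begin{equation}\label{ints}
\int\omega\,dt\lesssim1,\qquad \int\omega^2dt\lesssim\eps\ell,\qquad \int\beta\,dt\lesssim\eps,\qquad \int_{|d|>\ell}e^{-|d|}dt\lesssim\eps\delta .
\end{equation}

\medskip\noindent\emph{Step 2: Force in the comoving frame.}
Let $\sigma=|\psi|^2-|\psi_A|^2$, which includes the interference term, and define
\[
K(x)=({\rm sgn}*\sigma+Z'*|\psi|^2)(x+x_A).
\]
For a suitable choice of $\vartheta_A$, the profile solves
\begin{equation}\label{ueq}
iu_t=(H+\Gamma+W)u,\qquad \Gamma'={\rm sgn}*(|u|^2-Q^2),\qquad W'=K-\frac1{m_A}\int K|u|^2,
\end{equation}
with $\Gamma=W=0$ at $x=0$.
To measure the tails, let $\chi=\min(1,\br{x}/\br{d})$ and
\begin{equation}\label{tau}
\tau=\sum_j\|\chi f_j\|\lesssim\min(\omega\eta,\ \omega^2\zeta).
\end{equation}
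At distances greater than $|d|/2$ from its center, $\psi_j$ has $L^2$ norm $O(e^{-|d|}+\tau)$.
Since $({\rm sgn}*\sigma)'=2\sigma$ and each term of $\sigma$ contains a factor $\psi_B$, we obtain
\begin{equation}\label{force}
K(x)-K(0)=K_1(x)+O\big(e^{-|d|}+\tau+\mathbf 1_{|x|>|d|/2}\big).
\end{equation}
Here $K_1$ is the contribution of $Z$.
It satisfies both $|K_1|\lesssim\min(1,\delta|x|)$ and $K_1=\lambda x+O(\delta^2x^2)$, where
\begin{equation}\label{lambda}
\lambda=(Z''*|\psi|^2)(x_A)=-\delta\,[m_Ah(0)+m_Bh(\delta d)]+O\big(\delta(\eta+\beta)\big).
\end{equation}
The function $\xi=\mathbf 1_{|x|>|d|/2}+\min(1,\delta|x|)$ obeys $\xi\lesssim\chi$ and $\|\xi Q\|+\|\xi Q'\|\lesssim\beta$. Therefore
\begin{equation}\label{Wbound}
|W'|\lesssim\beta+\tau+\xi,\qquad \|W''u\|\lesssim\delta+\|\psi_A\psi_B\|\lesssim\beta+\tau .
\end{equation}
We will also use $\tilde K=(U'*\sigma)(x+x_A)$, which is $K$ without the term $Z'*|\psi_A|^2$.
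It obeys Eqs.~(\ref{force}) and (\ref{lambda}) with $m_Ah(0)$ omitted.

\medskip\noindent\emph{Step 3: Stability during the whole flight.}
The current $J={\rm Im}(\bar uu')$ has zero integral, and
\begin{equation}\label{work}
\frac{d}{dt}E_0[u]=-\int JW'=-\int JK,\qquad \frac{d\cE}{dt}=-\int J\tilde K .
\end{equation}
Split it as $J=J_1+J_2$, with $J_1={\rm Im}(Qf'-Q'f)$ and $J_2={\rm Im}(\bar ff')$.
Equations (\ref{tau}) and (\ref{Wbound}) give
\[
\int|JW'|\lesssim\eta(\beta+\tau)\lesssim\beta\eta+\omega\eta^2 .
\]
We add the two solitons and use Lemma 1, Gronwall's inequality and Eq.~(\ref{ints}).
The result is $\eta\lesssim\eps$, and hence $T_*=T$.

This bound alone would leave an error $\int\omega\eta^2dt$ as large as the effect we want to compute.
We therefore estimate the tails more precisely.
The function $w=Hu=e^{i\theta}Hf$ solves
\[
iw_t=(H+\Gamma+W)w-(\Gamma'+W')u'-\tfrac12(\Gamma''+W'')u .
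\]
The first term conserves $\|w\|$.
By Eq.~(\ref{Wbound}) and $\|\br{x}^{1/2}f'\|\lesssim\|f\|_Y$, the source terms with $W$ have norm $O(\beta+\omega\zeta)$.

For the source terms with $\Gamma$, note that $\|\Gamma'\|_\infty+\|\Gamma''\|_{H^1}\lesssim\eps$.
Thus $\|\Gamma'f'+\frac12\Gamma''f\|\lesssim\eps^2$.
The remaining part, $g=\Gamma'Q'+\frac12\Gamma''Q$, has $\|g\|_X\lesssim\eps$, so that
\[
|\br{Hf,g}|\lesssim\|f\|_X\|g\|_X\lesssim\eps^2 .
\]
Let $G=\eps+\|w_A\|^2+\|w_B\|^2$, which satisfies $\zeta^2\lesssim G$.
Since $\eps^2\lesssim\beta$,
\[
\dot G\lesssim\eps^2+G^{1/2}(\eps^2+\beta+\omega G^{1/2})\lesssim\beta+(\beta+\omega)G .
\]
By Eq.~(\ref{ints}), $G\lesssim\eps$. We have shown that on $[0,T]$
\begin{equation}\label{apriori}
\eta\lesssim\eps,\qquad \zeta\lesssim\eps^{1/2},\qquad \int_0^T\tau\,dt\lesssim\eps^{3/2}\ell=o(\eps).
\end{equation}
At time $T$ we have $\tau\lesssim\omega\eta\lesssim\delta^{1/2}\eps$, which proves (d).
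Equation (\ref{apriori}) also gives
\begin{equation}\label{moment}
I=I_0+O(\eps),\qquad \tfrac12\dot I=\int xJ=\int xJ_1+O(\eps^{3/2}).
\end{equation}

\medskip\noindent\emph{Step 4: Energy exchange outside the window.}
Insert Eqs.~(\ref{force}), (\ref{lambda}) and (\ref{moment}) into Eq.~(\ref{work}).
We use the expansion of $K_1$ against $J_1$, and the bound $|K_1|\lesssim\chi$ against $J_2$. This gives
\begin{equation}\label{tide}
\frac{d\cE}{dt}=\tfrac12\delta\,m_Bh(\delta d)\,\dot I+O\big(\eps(e^{-|d|}+\tau+\delta\eps^{1/2})\big).
\end{equation}
The same holds for $E_0[u]$ with $m_Ah(0)$ added to $m_Bh(\delta d)$.
By Eqs.~(\ref{ints}) and (\ref{apriori}), the error integrates to $o(\eps^2)$ on $[0,t_-]$ and on $[t_+,T]$.

The coefficient of $\dot I$ has supremum and total variation $O(\delta)$, while $I-I_0=O(\eps)$.
Integrating by parts in time, we find on each of these two intervals
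\begin{equation}\label{adiabatic}
|\Delta\cE|+|\Delta E_0[u]|=O(\gamma\eps^2)+o(\eps^2).
\end{equation}

\medskip\noindent\emph{Step 5: The crossing.}
Let $t_-\le t\le t_+$.
The product $\psi_A\bar\psi_B$ is $e^{i\dot dx}$ times a function bounded in $W^{1,1}$.
One integration by parts shows that its convolution with ${\rm sgn}$ is $O(\eps)$.
Also $\||u_B|^2-Q_B^2\|_{L^1}\lesssim\eps$.
Hence, up to terms independent of $x$, both $K$ and $\tilde K$ equal $({\rm sgn}*Q_B^2)(x+d)+O(\eps\br{x})$.
In particular, $W'=W_*'+O(\eps\br{x})$, where $W_*$ is defined by
\[
W_*''=2Q_B^2(x+d),\qquad \int W_*'Q^2=0,\qquad W_*(0)=0 .
\]

Since $|W|\lesssim|x|$ and $|\Gamma|\lesssim\eps|x|$, Eqs.~(\ref{ueq}) and (\ref{apriori}) give $iu_t=e^{i\theta}W_*Q+O(\eps^{1/2})$ in $L^2$.
Fix the constant phase by $\theta(t_-)=0$.
Because $\|u_t\|\lesssim1$, we have $\theta=O(\eps\ell)$ in the window. Integration yields
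\begin{equation}\label{kick}
u(t)=u(t_-)-iS(t)Q+O(\eps^{3/2}\ell)\quad\text{in }L^2,\qquad S(t)=\int_{t_-}^tW_*\,dt' .
\end{equation}
Using $d$ as the integration variable, we get $0\le S''\lesssim\eps$ and
\[
S''(x,t_+)=2\eps(1+o(1))\int_{x-\ell}^{x+\ell}Q_B^2 .
\]
The conditions $\int S'Q^2=0$ and $S(0,t)=0$ then give $|S'|\lesssim\eps\br{x}$ and $|S|\lesssim\eps\br{x}^2$.
They also give the pointwise limits
\begin{equation}\label{Slimit}
S'(x,t_+)/\eps\to2m_Bx,\qquad S(x,t_+)/\eps\to m_Bx^2 .
\end{equation}
Dominated convergence and the bound $\|(e^{-i\eps m_Bx^2}-1)f\|\lesssim\eps^{1/4}\|f\|_X$ now prove (a).

It remains to find the energy jump.
By Eq.~(\ref{kick}), in fact $\theta=O(\eps)$, so in the window we may split $J$ with $f=u-Q$, which is $O(\eps)$ in $X$.
Equation (\ref{work}) becomes $\dot\cE=-\int J_1W_*'+O(\eps^2)$.
The functional
\[
\int J_1W_*'=-{\rm Im}\int f\,(2Q'W_*'+QW_*'')
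\]
is uniformly bounded on $L^2$, so we may insert Eq.~(\ref{kick}):
\[
\dot\cE=-\int\big[J_1(t_-)-Q^2S'\big]\,\partial_tS'\,dx+O(\eps^{3/2}\ell).
\]
The window has length $O(\eps\ell)$, and $\eps^{1/2}\ell^2\to0$.
With Eqs.~(\ref{moment}) and (\ref{Slimit}), we conclude that
\begin{equation}\label{jump}
\cE(t_+)-\cE(t_-)=-\eps m_B\dot I(t_-)+2\eps^2m_B^2I_0+o(\eps^2).
\end{equation}

\medskip\noindent\emph{Step 6: Excitation of the modes.}
Now let $u_j^0=Q_{\delta,j}$.
It suffices to prove (b) and (c) along a subsequence of an arbitrary sequence of parameters with $\delta\to0$.
We may thus assume $\gamma\to\gamma_0\in[0,\infty)$.

The function $z=(e^{-i\theta}u-Q_\delta)/\eps$ is bounded in $X$ and vanishes at $t=0$.
The profile $\tilde u=e^{-i\theta}u$ satisfies
\[
i\tilde u_t=\big(-\tfrac12\partial_x^2+U*|\tilde u|^2-\mu_\delta+\tilde W+\nu\big)\tilde u ,
\]
where $\tilde W$ is defined like $W$ with $\tilde K$ in place of $K$, and $\nu(t)$ is real.
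Outside the window, Step 2 and $\int x|u|^2=0$ give, for bounded $x$,
\[
\tilde W=-\tfrac12\delta\,m_Bh(\delta d)\,x^2+O(e^{-|d|}+\tau+\delta\eps).
\]
Differentiating the condition ${\rm Im}\br{Q,\tilde u}=0$ gives $\nu=O(\eps+\beta+\tau)=O(\eps)$ there.
Hence $z_t$ is bounded in $H^{-1}_{\rm loc}$ outside the window.

By the Arzel\`a-Ascoli theorem, a subsequence of $z$ converges in $L^2\cap L^\infty$, uniformly for bounded $s=t-t_c$ on each side of the window.
The limit $p+iq$ is orthogonal to $Q$, by the constraints on atom number and phase.
With $\Pi$ the projection onto $\{Q\}^\perp$, it solves
\begin{equation}\label{linear}
p_s=Hq,\qquad q_s=-\Pi L_+p+\tfrac12m_B\gamma_0h(\gamma_0s)\,\Pi(x^2Q)\qquad(s\ne0).
\end{equation}
Here we used that $\delta d\to\gamma_0s$.
By Eqs.~(\ref{kick}) and (\ref{Slimit}), $p$ is continuous at $s=0$ and $q$ jumps by $-m_B\Pi(x^2Q)$.
Solutions of Eq.~(\ref{linear}) are unique, because its generator is a bounded perturbation of $-iH$.
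For $p=\sum y_np_n$ and $q=\sum\dot y_nH^{-1}p_n$, it becomes
\begin{equation}\label{osc}
\ddot y_n+\Omega_n^2y_n=\tfrac12m_Bb_n\gamma_0h(\gamma_0s),\qquad \dot y_n(0^+)-\dot y_n(0^-)=-m_Bb_n .
\end{equation}

Suppose first that $\gamma_0>0$.
Then $\dot d/c\to1$ throughout, the limiting flight is $|s|\le2x_0/\gamma_0$, and the oscillators start from zero.
Solving Eq.~(\ref{osc}) gives (c).
The series converges in $X$, since $\sum b_n^2<\infty$ and the functions $p_n/\Omega_n$ are orthonormal for the form of $L_+$.
By Eq.~(\ref{moment}),
\[
\frac{\dot I}{2\eps}\to-\br{q,Q+2xQ'}=\br{q,H(x^2Q)}=\sum_nb_n\dot y_n .
\]
Thus Eqs.~(\ref{tide}) and (\ref{jump}), divided by $\eps^2$, converge to the rate of change and the jump of $\sum(\dot y_n^2+\Omega_n^2y_n^2)$.
The final value of this sum is $m_B^2\sum b_n^2F(\Omega_n/\gamma_0)^2$, which proves (b).

Suppose now that $\gamma_0=0$, so that $\delta=o(\eps)$.
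Equation (\ref{adiabatic}) and Lemmas 1 and 2 give $z(t_-)\to0$ in $X$, and hence $\dot I(t_-)=o(\eps)$.
Equation (\ref{osc}) then yields $y_n=-m_Bb_n\sin(\Omega_ns)/\Omega_n$ for $s>0$.
Equations (\ref{adiabatic}) and (\ref{jump}) yield $\cE(T)=\cE_1+o(\eps^2)$.
For each $n$, the integrals in Eqs.~(\ref{energy}) and (\ref{density}) are bounded by one and tend to zero, by an integration by parts.
Dominated convergence and Eq.~(\ref{sum}) give (b) and (c). \hfill$\square$

\section{Collision between breathing solitons}

By Eq.~(\ref{apriori}), the outgoing profiles are again admissible, up to a constant phase and with a larger $M$.
They can therefore be used as initial profiles for another collision, as was done numerically in Ref.~\cite{Gao}.

\medskip\noindent\textbf{Theorem 2.}
\emph{Statements (a) and (d) of Theorem 1 hold for all admissible initial profiles. If in addition $v=o(\delta^{-2})$, then}
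\begin{equation}\label{control}
\cE(T)=\cE(0)+\cE_1-\frac{m_B}{c}\,\dot I(t_-)+o(c^{-2}),
\end{equation}
\emph{where $\cE_1$ is given by Eq.~(\ref{simple}). Consequently, up to errors $o(1/c)$,}
\begin{equation}\label{triangle}
\big|\sqrt{\cE(0)}-\sqrt{\cE_1}\big|\le\sqrt{\cE(T)}\le\sqrt{\cE(0)}+\sqrt{\cE_1}.
\end{equation}

\medskip\noindent\emph{Proof.}
Steps 1--5 apply to admissible profiles.
Adding Eq.~(\ref{jump}) to Eq.~(\ref{adiabatic}) for the approach and the departure gives Eq.~(\ref{control}).
Since $Q_\delta$ is a minimizer, $E_\delta[|u|]\ge E_\delta[Q_\delta]$, and so $\cE\ge\frac12\int J^2/|u|^2$.
The Cauchy-Schwarz inequality gives $|\dot I|\le2\sqrt{2I\cE}$.
Using $I=I_0+O(\eps)$ and $\cE(t_-)=\cE(0)+o(\eps^2)$, we obtain
\[
\frac{m_B}{c}|\dot I(t_-)|\le2\sqrt{\cE_1\cE(0)}+o(\eps^2),
\]
which implies Eq.~(\ref{triangle}). \hfill$\square$

\medskip
The outcome depends on the soliton's own state through the single number $\dot I(t_-)$.
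At this order it does not depend on the breathing of the other soliton.
A contracting soliton gains more energy than an unexcited one.
An expanding soliton loses energy when $\dot I(t_-)>2m_BI_0/c$, up to the stated error.
For any fixed $n$, a sequence of $n$ collisions that starts from unexcited solitons gives an excitation energy of at most $(n^2+o(1))\cE_1$.

Equation (\ref{control}) assigns the same gain to both turning points of the width, whereas Ref.~\cite{Gao} associates the largest gain with peak-peak collisions and the smallest with dip-dip ones.
The following observation, which is heuristic, may reconcile the two.
The labels in Ref.~\cite{Gao} use the free-flight time $x_0/v$, but the attraction makes the solitons meet earlier.
For point particles with atom number $N$ each, the advance is positive and at most
\[
\frac1{2v}\int_0^\infty\frac{g_dNR(r)}{2v^2}\,dr=\frac{g_dN}{4\sqrt\pi\,v^3}.
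\]
For $g_dN=20$ and $v=2$ this is about $0.35$, less than half of the reported period $0.98$.
A nominal peak-peak collision would then occur during contraction, and a nominal dip-dip collision during expansion, in agreement with the signs in Eq.~(\ref{control}).

\section{Conclusion}

We have determined the collision-induced breathing of solitons in the strong-coupling limit of the one-dimensional dipolar model.
The cusp of the kernel imprints a quadratic phase on each soliton, and the smooth part of the kernel multiplies each mode amplitude by the positive factor $F$.
This yields the energy gain, the mode amplitudes, the dependence of the frequencies on atom number, and the law for strengthening or weakening an existing oscillation.

The results are asymptotic and cover one passage between the initial and final separations.
We do not claim quantitative accuracy at the couplings $g_dN=20$--$40$ of Ref.~\cite{Gao}, where the correction parameter $\delta h(0)$ is still about $0.6$--$0.75$.
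The phase-dependent atom transfer seen there is shown to vanish faster than the relative breathing amplitude, but its leading term remains unknown.
Finally, the theorems concern Eq.~(\ref{model}) itself.
For solitons narrower than the transverse oscillator length, an application to a three-dimensional condensate would also require control of the transverse modes.

\end{document}
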